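\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{On Rees algebras of licci ideals without residual conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
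\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Rpi}{\mathbf{R}\pi_*}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
Let $I$ be a licci ideal of height $c$ in a regular local ring $R$ essentially of finite type over a field. The standard results on the Rees algebra $\R(I)$ assume a residual condition $G_s$. We show that all of these conditions follow from mild singularities of $R/I$. If $R/I$ is Du Bois or $F$-injective, then $I$ is of linear type and $\R(I)$ is normal and Cohen--Macaulay, with rational singularities in characteristic zero. If $R/I$ has rational or $F$-rational singularities, then the symbolic and ordinary powers of $I$ coincide. The proof rests on a formula valid for every strongly Cohen--Macaulay ideal, with no residual condition: the defining ideal of $\R(I)$ is the quotient of that of the symmetric algebra by any nonzero element of the adjoint ideal of $I^{c-1}$.
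\end{abstract}

\maketitle

\section{Introduction}

Let $I=(f_1,\ldots,f_n)$ be an ideal of a regular local ring $R$. Its Rees algebra $\R(I)=R[It]$ records all powers of $I$ at once and is the coordinate ring of the blowup along $V(I)$. Write $\R(I)=R[T_1,\ldots,T_n]/\J$. The linear forms in the \textit{defining ideal} $\J$ generate an ideal $\LL$ that defines the symmetric algebra $\Sy(I)$, and $I$ is of \textit{linear type} if $\J=\LL$. The basic problems are to determine $\J$ and to decide when $\R(I)$ is Cohen--Macaulay or normal.

Most answers depend on the \textit{residual conditions} of Artin and Nagata \cite{AN}. The ideal $I$ satisfies $G_s$ if $\mu(I_\p)\leq \hgt \p$ for all primes $\p\supseteq I$ of height less than $s$, and it satisfies $G_\infty$ if this holds for all $s$. These conditions work particularly well for \textit{licci} ideals, the ideals in the linkage class of a complete intersection, which include all perfect ideals of height two and all Gorenstein ideals of height three. A licci ideal satisfying $G_\infty$ is of linear type and has a Cohen--Macaulay Rees algebra \cite{HSV,Huneke}. For linearly presented perfect ideals of height two, Morey and Ulrich \cite{MU} found $\J$ under the condition $G_d$, where $d=\dim R$. Below $G_d$ the results are more special. Costantini, Price and Weaver \cite{CPW1,CPW2}, extending work of Nguyen \cite{Nguyen}, found $\J$ when the presentation matrix is linear and has rank one modulo a set of variables. Their examples show that the answer changes when either assumption is dropped.

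This leaves two questions. What can be said about $\J$ when no residual condition is assumed? And is there a geometric reason for the residual conditions to hold? For the second question, Huneke, Polini and Ulrich \cite[Conjecture 1.1]{HPU} recently conjectured that every licci squarefree monomial ideal satisfies $G_\infty$. Our main result shows that the reason lies in the singularities of $R/I$, and that it yields much more than $G_\infty$. It is proved as Theorems \ref{main DB} and \ref{main rational}.

\begin{thmx}\label{A}
Let $R$ be a regular local ring essentially of finite type over a field $k$, and let $I$ be a licci ideal of height $c\geq 2$. Assume that either $\operatorname{char}k=0$ and $R/I$ is Du Bois, or $k$ is $F$-finite of positive characteristic and $R/I$ is $F$-injective.
\begin{enumerate}
\item[(a)] The ideal $I$ satisfies $G_\infty$ and is of linear type.
\item[(b)] The Rees algebra $\R(I)$ is normal and Cohen--Macaulay. If $\operatorname{char}k=0$, it has rational singularities.
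\item[(c)] If moreover $R/I$ has rational, respectively $F$-rational, singularities, then $\gr_I(R)$ is a Gorenstein domain and $I^{(j)}=I^j$ for all $j$.
\end{enumerate}
\end{thmx}

No grading is assumed, and nothing is assumed about the presentation of $I$. Log canonical singularities are Du Bois \cite{KK} and $F$-pure rings are $F$-injective, so the theorem covers both classes. In particular it applies to Stanley--Reisner rings, where it gives the conjecture quoted above together with the normality of the ideal (Corollary \ref{monomial}).

Our answer to the first question uses Lipman's adjoint ideals $\adj(I^j)$, which in characteristic zero are the multiplier ideals. It holds for all strongly Cohen--Macaulay ideals, and hence for all licci ideals. It is proved as Theorem \ref{annihilator} and Corollary \ref{trivial adjoint}.

\begin{thmx}\label{B}
Let $R$ be a regular local ring essentially of finite type over a field, and let $I$ be a strongly Cohen--Macaulay ideal of height $c\geq 2$.
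\begin{enumerate}
\item[(a)] One has $\J=\LL:h$ for every nonzero $h\in\adj(I^{c-1})$. In particular, $\J=\LL:I^{c-1}$.
\item[(b)] If $\adj(I^{c-1})=R$, then $I$ is of linear type and $\R(I)$ is normal and Cohen--Macaulay, with rational singularities in characteristic zero.
\end{enumerate}
\end{thmx}

Thus a single colon replaces the usual saturation, and the exponent depends only on the height of $I$. For a perfect ideal of height two, with an arbitrary Hilbert--Burch matrix, the formula reads $\J=\LL:f$ for any nonzero $f\in I$. The exponent $c-1$ is optimal in every height (Example \ref{ex sharp}). We do not obtain a list of generators of $\J$ in this generality.

The proof of Theorem \ref{B} dualizes the approximation complex of Herzog, Simis and Vasconcelos \cite{HSV}, which need not be acyclic here. It is in the spirit of the Jacobian theorem of Lipman and Sathaye \cite{LS}, and it uses the known relation between adjoints and the canonical module of $\R(I)$ \cite{Lipman,HS}. To deduce Theorem \ref{A} we must show that $\adj(I^{c-1})=R$. We prove that a valuation violating this equality would stay positive along every chain of double links starting from $I$, so that $I$ could not be licci. The model for this step is the graded criterion of Huneke and Ulrich \cite[5.13]{HU}, and the use of generic links and specialization is taken from their paper; see also \cite{KM,PU}. The behavior of multiplier and test ideals under a generic link was studied in \cite{Niu,MPRTZ}.

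The paper is organized as follows. Section \ref{sec prelim} collects the background on approximation complexes, adjoints and singularities. In Section \ref{sec equations} we prove Theorem \ref{B}. Section \ref{sec linkage} contains the argument on valuations and linkage, and Section \ref{sec main} combines the two to prove Theorem \ref{A}. In Section \ref{sec examples} we show by examples that the hypotheses are needed, and we list some open questions.

\section{Preliminaries}\label{sec prelim}

Throughout, $(R,\m)$ is a regular local ring essentially of finite type over a field $k$, and $K$ is its quotient field. For a finite set of indeterminates $a$, we write $R(a)=R[a]_{\m R[a]}$. An ideal $I$ is called Cohen--Macaulay if $R/I$ is.

\subsection{Strongly Cohen--Macaulay ideals}

Let $I=(f_1,\ldots,f_n)$, and let $Z_i$, $B_i$ and $H_i$ be the cycles, boundaries and homology of the Koszul complex $K_\bullet(f_1,\ldots,f_n)$. The ideal $I$ is \textit{strongly Cohen--Macaulay} if every nonzero $H_i$ is a Cohen--Macaulay module, necessarily of dimension $\dim R/I$.

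Give $S=R[T_1,\ldots,T_n]$ the grading with $\deg T_i=1$. The \textit{approximation complex} $\Z$ has terms $\Z_i=Z_i\otimes_R S(-i)$, and its differential is induced by that of the Koszul complex of $T_1,\ldots,T_n$. One has $H_0(\Z)=\Sy(I)=S/\LL$. If $\p\nsupseteq I$, then $\Z_\p$ is the Koszul complex of $n-1$ independent linear forms, and it resolves $\R(I)_\p=R_\p[t]$. We write $\A=\J/\LL$ for the $R$-torsion of $\Sy(I)$.

Two proper ideals $I$ and $J$ of height $c$ are \textit{linked} if $J=(\x):I$ and $I=(\x):J$ for a regular sequence $\x=x_1,\ldots,x_c$. An ideal is \textit{licci} if finitely many links lead from it to a complete intersection.

\begin{thm}\label{known}
Let $I$ be an ideal of positive height.
\begin{enumerate}
\item[(a)] {\rm(\cite[1.14]{Huneke})} If $I$ is licci, then it is strongly Cohen--Macaulay.
\item[(b)] {\rm(\cite[9.1, 12.9]{HSV})} If $I$ is strongly Cohen--Macaulay, then it is of linear type if and only if it satisfies $G_\infty$. In this case $\R(I)$ is Cohen--Macaulay and $\gr_I(R)$ is Gorenstein.
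\end{enumerate}
\end{thm}

\subsection{Adjoint ideals}

Let $Y$ be an integral scheme, birational and of finite type over $\Spec R$. We regard its canonical sheaf $\omega_Y$ as a subsheaf of $K$, normalized to agree with $\OO_Y$ wherever $Y\to\Spec R$ is a local isomorphism. A \textit{divisorial valuation} $v$ of $R$ is the order of vanishing at a point $y$ of codimension one on such a scheme $Y$ that is normal. Its \textit{center} is the image of $y$ in $\Spec R$. Its \textit{log discrepancy} is the integer $A(v)\geq 1$ determined by
$$\omega_{Y,y}=\{u\in K \mid v(u)+A(v)\geq 1\}.$$
For nonzero ideals $\fa_i$ and rational numbers $\lambda_i\geq 0$, the \textit{adjoint ideal} \cite{Lipman} is
$$\adj(\fa_1^{\lambda_1}\cdots \fa_r^{\lambda_r})=\Big\{h\in R \;\Big|\; v(h)+A(v)>\sum_i\lambda_iv(\fa_i)\ \text{for all divisorial } v\Big\}.$$
In characteristic zero this is the multiplier ideal, and $\adj(I^\lambda)=R$ if and only if $\lambda$ is less than the log canonical threshold $\lct(I)$. We use the following standard facts.

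\begin{enumerate}
\item[(V1)] If $x_1,\ldots,x_c$ is part of a regular system of parameters at the center of $v$, then $A(v)\geq\sum_i v(x_i)$.
\item[(V2)] If $v$ has center $\m$, its Gauss extension is a divisorial valuation of $R(a)$ with the same log discrepancy. Its valuation ideals are extended from those of $v$.
\item[(V3)] Let $k$ be $F$-finite of characteristic $p$, and let $q=p^e$. The trace of Frobenius $\Phi^e\colon F^e_*R\to R$ extends to $K$, and it maps $F^e_*\omega_Y$ into $\omega_Y$. Since $\Phi^e(u^qh)=u\Phi^e(h)$, it follows that for every integer $j$,
$$v(h)+A(v)>qj\quad\Longrightarrow\quad v(\Phi^e(h))+A(v)>j.$$
\end{enumerate}

In characteristic zero we also use the local vanishing theorem and Skoda's theorem \cite[9.4.A, 9.6.C]{Laz}. The latter says that if $\fa$ is generated by $c$ elements, then
\begin{equation}\label{skoda}
\adj(\fa^c\fa_1^{\lambda_1}\cdots\fa_r^{\lambda_r})=\fa\cdot\adj(\fa^{c-1}\fa_1^{\lambda_1}\cdots\fa_r^{\lambda_r}).
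\end{equation}

\subsection{Du Bois and $F$-injective singularities}

Here, and in Sections \ref{sec linkage} and \ref{sec main}, the field $k$ has characteristic zero or is $F$-finite. The following notation lets us treat both cases together.

\begin{defn}
Let $B$ be a Cohen--Macaulay local ring essentially of finite type over $k$. We say that $B$ satisfies (DB) if it is Du Bois and $\operatorname{char}k=0$, or if it is $F$-injective and $\operatorname{char}k>0$. We say that $B$ satisfies (Rat) if it has rational, respectively $F$-rational, singularities.
\end{defn}

A ring satisfying (Rat) is a normal domain and satisfies (DB). Both conditions pass from $B$ to its localizations and to $B(a)$. Both also \textit{deform}: if $z$ is a regular element of $B$ and $B/zB$ satisfies the condition, then so does $B$. See \cite{Elkik,KS} for characteristic zero and \cite{DM,Fedder,HH,Velez} for positive characteristic. Results stated over $\mathbb C$ apply over any field of characteristic zero by flat base change. We need three further facts.

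\begin{enumerate}
\item[(S1)] In characteristic $p$, let $\mathrm{Tr}^e\colon F^e_*\omega_B\to\omega_B$ be the trace of Frobenius. If $B$ is $F$-injective, then $\mathrm{Tr}^e$ is surjective for all $e$. If $B$ is $F$-rational and $0\neq z\in B$, then $\mathrm{Tr}^e(z\omega_B)=\omega_B$ for some $e$ \cite{Fedder,Velez}.
\item[(S2)] In characteristic zero, the Du Bois complex $\underline\Omega^0_X$ is contravariant in $X$, and $X$ is Du Bois when $\OO_X\simeq\underline\Omega^0_X$. If $X\subseteq\Spec R$ is closed, $\pi\colon Y\to\Spec R$ is a log resolution of $X$ that is an isomorphism outside $X$, and $E=\pi^{-1}(X)_{\rm red}$, then $\underline\Omega^0_X\simeq\Rpi\OO_E$ \cite{Schwede07}.
\item[(S3)] In characteristic zero, if $X$ has rational singularities and $\pi\colon E\to X$ is proper and surjective, then $\OO_X\to\Rpi\OO_E$ splits in the derived category \cite{Kovacs}, \cite[2.12]{Bhatt}.
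\end{enumerate}

\section{The defining ideal without residual conditions}\label{sec equations}

In this section we prove Theorem \ref{B}. The field $k$ is arbitrary.

\begin{set}\label{set SCM}
Let $I=(f_1,\ldots,f_n)$ be a strongly Cohen--Macaulay ideal of height $c\geq2$, and write $\R=\R(I)$. Set $(-)^\vee=\Hom_S(-,S(-n))$, and let
$$\Omega=\Ext^{n-1}_S(\R,S(-n))$$
be the graded canonical module of $\R$.
\end{set}

The $\R$-module $\Omega$ is torsion-free of rank one and satisfies $(S_2)$. If $\p\nsupseteq I$, then $\Omega_\p$ is a free $R_\p[t]$-module generated in degree one. Since $R$ is factorial, we can embed $\Omega$ in $tK[t]$ so that the reflexive hull of $\Omega_1$ is $Rt$. We then have
\begin{equation}\label{normalization}
\Omega_\p=tR_\p[t]\qquad\text{for all }\p\nsupseteq I.
\end{equation}
As $c\geq 2$, this applies to every prime of height one. With this embedding, the sheaf defined by $\Omega$ on $Y=\Proj\R$ is $\omega_Y$, normalized as in Section \ref{sec prelim}.

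The first lemma is well known (see \cite{HS}). We include a proof.

\begin{lemma}\label{adjoint in Omega}
For every $j\geq1$ one has $\adj(I^j)t^j\subseteq\Omega$.
\end{lemma}

\begin{proof}
Let $h\in\adj(I^j)$. As $\Omega$ satisfies $(S_2)$, it is enough to show that $ht^j\in\Omega_P$ for each prime $P$ of height one in $\R$. If $P\nsupseteq I$, this follows from (\ref{normalization}). Otherwise $P$ is a minimal prime of $I\R$. It is then homogeneous and does not contain $\R_+$, so it defines a point $y$ of codimension one on $Y$.

Choose $f\in I$ with $ft\notin P$. Then $f$ generates $I\OO_{Y,y}$, and we must show that $h/f^j\in\omega_{Y,y}$. Let $\nu\colon\overline Y\to Y$ be the normalization, so that $\nu_*\omega_{\overline Y}\subseteq\omega_Y$. For each valuation $v$ given by a point of $\overline Y$ over $y$, we have
$$v(h/f^j)+A(v)=v(h)-jv(I)+A(v)\geq1.$$
Hence $h/f^j\in(\nu_*\omega_{\overline Y})_y$.
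\end{proof}

Without a residual condition, $\Z$ may have homology in positive degrees. It can still be replaced by a free complex of length $\hgt\J=n-1$, and we can control the last term.

\begin{lemma}\label{free complex}
In Setting \ref{set SCM}, the complex $\Z$ is quasi-isomorphic to a complex
$$F\colon\quad 0\longrightarrow F_{n-1}\longrightarrow\cdots\longrightarrow F_1\longrightarrow F_0\longrightarrow 0$$
of finitely generated graded free $S$-modules, in which $F_{n-1}$ is a direct sum of modules $S(-i)$ with $n-c+1\leq i\leq n-1$.
\end{lemma}

\begin{proof}
Each $H_i$ has projective dimension at most $c$, and $Z_0=R$. The exact sequences
$$0\to B_i\to Z_i\to H_i\to0\qquad\text{and}\qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to0$$
show by induction that $\pd B_i\leq c-1$ and $\pd Z_i\leq c-2$ for all $i$. Thus $i+\pd Z_i\leq n-2$ for $i\leq n-c$.

If $i>n-c$, then $H_j=0$ for all $j\geq i$. So $Z_i$ is resolved by $K_n\to\cdots\to K_{i+1}$. This gives $Z_n=0$, and $i+\pd Z_i\leq n-1$ for $n-c<i<n$.

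Let $G_{i,\bullet}$ be the minimal free resolution of $Z_i$ over $R$. By iterated mapping cones, $\Z$ is quasi-isomorphic to a complex with terms $F_l=\bigoplus_{i+j=l}G_{i,j}\otimes_RS(-i)$. The bounds above show that it has the required form.
\end{proof}

\begin{thm}\label{annihilator}
In Setting \ref{set SCM}, one has $\Omega\subseteq(t,t^2,\ldots,t^{c-1})\R$ and
$$\adj(I^{c-1})\cdot\A=0.$$
Consequently $\J=\LL:h$ for every nonzero $h\in\adj(I^{c-1})$.
\end{thm}

\begin{proof}
Let $F$ be as in Lemma \ref{free complex}, and let $W$ be the cokernel of $F_{n-2}^\vee\to F_{n-1}^\vee$. Since $S(-i)^\vee$ is generated in degree $n-i$, the module $W$ is generated in degrees $1,\ldots,c-1$.

The map $F\to\Sy(I)\to\R$ induces a map $\Omega\to W$. It is an isomorphism at every $\p\nsupseteq I$, because $F_\p$ resolves $\R_\p$. In particular it identifies $W\otimes_RK$ with $tK[t]$. Let $N$ be the image of $W$ in $tK[t]$. It is an $\R$-module containing $\Omega$, and $N_\p=W_\p=tR_\p[t]$ for all $\p\nsupseteq I$. Intersecting over the primes of height one gives $N\subseteq tR[t]$. The generators of $N$ have degrees $1,\ldots,c-1$, so
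\begin{equation}\label{N}
\Omega\subseteq N\subseteq(t,t^2,\ldots,t^{c-1})\R.
\end{equation}

Next we construct a map into $\Sy(I)$. Index $F^\vee$ so that $F_{n-1}^\vee$ lies in homological degree zero. It is then a complex of free modules with zeroth homology $W$. Hence $W\to N$ lifts to a morphism from $F^\vee$ to a graded free resolution $G$ of $N$ over $S$. The dual morphism $G^\vee\to F$ sends $G_{n-1}^\vee$ to $F_0$. It induces a homogeneous $S$-linear map
$$\theta\colon\ \Hom_\R(N,\Omega)\cong\Ext^{n-1}_S(N,S(-n))\longrightarrow H_0(F)=\Sy(I).$$
Here the isomorphism holds because $N$ is annihilated by $\J$, which has grade $n-1$. If $\p\nsupseteq I$, then $F_\p$ is the resolution of a perfect module of grade $n-1$. So $F_\p^\vee$ and $G_\p$ both resolve $N_\p$, and $\theta_\p$ is an isomorphism.

The component of $\Hom_\R(N,\Omega)$ of degree zero is $\fc=\{h\in K\mid hN\subseteq\Omega\}$. We have $\fc_\p=R_\p$ for all $\p\nsupseteq I$, so $\fc$ is an ideal of $R$. In degree zero, the map $\theta\colon\fc\to R$ is multiplication by an element of $K$. That element is a unit at every prime of height one, hence a unit of $R$. Therefore $\theta(\fc)=\fc$. The source of $\theta$ is annihilated by $\J$, and thus $\J\fc=0$ in $\Sy(I)$. In other words, $\fc\A=0$.

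Now let $h\in\adj(I^{c-1})$. For $1\leq j\leq c-1$ we have $h\in\adj(I^j)$, so $ht^j\in\Omega$ by Lemma \ref{adjoint in Omega}. By (\ref{N}) it follows that $h\in\fc$. Hence $\J\subseteq\LL:h$. If $h\neq0$, the reverse containment holds because $\J$ is a prime ideal that contains $\LL$ and not $h$.
\end{proof}

As $I^{c-1}\subseteq\adj(I^{c-1})$, this proves part (a) of Theorem \ref{B}. Part (b) is contained in the next result.

\begin{cor}\label{trivial adjoint}
In Setting \ref{set SCM}, assume that $\adj(I^{c-1})=R$.
\begin{enumerate}
\item[(a)] The ideal $I$ is of linear type and satisfies $G_\infty$. The ring $\R$ is Cohen--Macaulay and $\gr_I(R)$ is Gorenstein.
\item[(b)] The ring $\R$ is normal, and $\adj(I^j)=I^{j-c+1}$ for all $j\geq c-1$.
\item[(c)] If $v$ is the valuation given by a component of $V(I\OO_Y)$ on $Y=\Proj\R$, then $A(v)=(c-1)v(I)+1$.
\item[(d)] If $\operatorname{char}k=0$, then $\R$ has rational singularities.
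\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{annihilator} gives $\A=0$, so (a) follows from Theorem \ref{known}.

Let $M=\bigoplus_{j\geq1}\adj(I^j)t^j$. By the definition of adjoints, $M$ is a module over the normalization $\overline\R=\bigoplus_j\overline{I^j}t^j$. By assumption it contains $t,\ldots,t^{c-1}$. Lemma \ref{adjoint in Omega} and Theorem \ref{annihilator} now give
\begin{equation}\label{M}
M=\Omega=(t,\ldots,t^{c-1})\R.
\end{equation}
Hence $\overline\R\subseteq\Hom_\R(\Omega,\Omega)$, and the latter ring is $\R$ because $\R$ is Cohen--Macaulay. Comparing degrees in (\ref{M}) gives the formula for the adjoints, and (b) follows. Equation (\ref{M}) also shows that $\omega_Y=(I\OO_Y)^{1-c}$, which is (c).

For (d), let $Y'\to\Spec R$ be a log resolution of $I$. The relative spectrum $X$ of $\bigoplus_{j\geq0}I^j\OO_{Y'}$ is the total space of a line bundle on $Y'$, and $X\to\Spec\R$ is a resolution of singularities. We have
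$$H^0(X,\omega_X)=\bigoplus_{j\geq1}H^0(Y',I^j\omega_{Y'})t^j=M=\Omega.$$
Since $\R$ is Cohen--Macaulay, Kempf's criterion shows that it has rational singularities.
\end{proof}

\section{Valuations along a linkage class}\label{sec linkage}

In this section we show that a licci ideal satisfying (DB) meets the hypothesis of Corollary \ref{trivial adjoint}. We study a valuation that violates the required inequality. The ideal $I$ is not assumed to be licci until the end.

\begin{set}\label{set val}
Let $I$ be a Cohen--Macaulay ideal of height $c\geq2$. Let $v$ be a divisorial valuation with center $\m$, and set $m=v(I)\geq 1$. Assume one of the following.
\begin{enumerate}
\item[(i)] The ring $R/I$ satisfies (DB), and $A(v)\leq(c-1)m$.
\item[(ii)] The ring $R/I$ satisfies (Rat) and has positive dimension, and $A(v)\leq(c-1)m+1$.
\end{enumerate}
Let $\fb=\{h\in R\mid v(h)\geq m\}$. This is an $\m$-primary ideal containing $I$.
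\end{set}

The bounds on $A(v)$ are used only through the following observation. An element $h\in R$ lies in $\fb$ as soon as
\begin{equation}\label{test}
v(h)+A(v)\geq cm\quad\text{in case (i)},\qquad\qquad v(h)+A(v)\geq cm+1\quad\text{in case (ii)}.
\end{equation}

\subsection{A containment for links}

\begin{prop}\label{key}
In Setting \ref{set val}, let $\x=x_1,\ldots,x_c$ be a regular sequence in $I$ such that $R/(\x)$ is regular outside $V(I)$. Then
$$I\cdot\big((\x):I\big)\subseteq(\x)\,\fb.$$
\end{prop}

In both proofs below, we identify $\omega_{R/I}\subseteq\omega_{R/(\x)}$ with $((\x):I)/(\x)\subseteq R/(\x)$. Since $I(\x)\subseteq(\x)\fb$, it suffices to consider one representative of each class in $((\x):I)/(\x)$.

\begin{proof}[Proof in positive characteristic]
Let $X=x_1\cdots x_c$. The trace of Frobenius on $\omega_{R/(\x)}=R/(\x)$ is induced by $h\mapsto\Phi^e(X^{q-1}h)$, and it restricts to the trace on $\omega_{R/I}$ \cite{Fedder}. In case (i), let $z=1$ and choose $q=p^e\geq cm$. In case (ii), choose $z\in\m^{cm}\setminus I$, and then choose $e$ as in (S1). In either case (S1) gives
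$$(\x):I=(\x)+\Phi^e\big(zX^{q-1}((\x):I)\big).$$

Let $f\in I$ and $\gamma\in(\x):I$, and write $f\gamma=\sum_ix_ir_i$. Then
$$f\,\Phi^e(zX^{q-1}\gamma)=\Phi^e\Big(zX^{q-1}f^{q-1}\sum_ix_ir_i\Big)=\sum_ix_i\,\Phi^e(h_i),\qquad h_i=z\,(X/x_i)^{q-1}f^{q-1}r_i.$$
Notice that $h_i\in zI^{c(q-1)}$. In case (i) we obtain $v(h_i)+A(v)>c(q-1)m\geq q(cm-1)$. In case (ii) we obtain $v(h_i)+A(v)>qcm$. By (V3), the elements $\Phi^e(h_i)$ satisfy (\ref{test}), so they lie in $\fb$.
\end{proof}

\begin{proof}[Proof in characteristic zero]
Let $\pi\colon Y\to\Spec R$ be a log resolution of $(\x)$ and $\m$ that is an isomorphism outside $V(\x)$. Write $(\x)\OO_Y=\OO_Y(-D)$ and $\m\OO_Y=\OO_Y(-G)$. In case (i), let $E=D_{\rm red}$ and $\delta=0$. In case (ii), let $E$ be the sum of the components of $D$ that are not components of $G$, and fix a rational $\delta>0$ with $\lfloor\delta G\rfloor=0$. In both cases, for all sufficiently small $\epsilon>0$,
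\begin{equation}\label{floor}
\lfloor(i-\epsilon)D+\delta G\rfloor=iD-E\qquad\text{for all } i\geq1.
\end{equation}

\textit{Step 1: the surjection $R/(\x)\to R/I$ factors through $R/(\x)\to\Rpi\OO_E$ in the derived category of $R$.} In case (i), (S2) provides the map
$$\Rpi\OO_E\simeq\underline\Omega^0_{V(\x)}\longrightarrow\underline\Omega^0_{V(I)}\simeq R/I.$$
In case (ii), $V(I)$ is an irreducible component of $V(\x)$ of positive dimension, so some component $E_1$ of $E$ maps onto it. We compose $\Rpi\OO_E\to\Rpi\OO_{E_1}$ with a splitting $\Rpi\OO_{E_1}\to R/I$ given by (S3).

\textit{Step 2: for all small $\epsilon>0$ one has}
\begin{equation}\label{link in adjoint}
(\x):I\subseteq(\x)+\adj\big((\x)^{c-\epsilon}\m^\delta\big).
\end{equation}
The sections $x_1,\ldots,x_c$ generate $\OO_Y(-D)$. Their Koszul complex, with terms $\bigwedge^i\OO_Y^c\otimes\OO_Y(iD)$, is therefore exact. Twist it by $\OO_Y(-E)$ and replace the term of degree zero by $\OO_Y$. The result is a resolution $C$ of $\OO_E$ with
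$$C_0=\OO_Y,\qquad C_i=\textstyle\bigwedge^i\OO_Y^c\otimes\OO_Y(iD-E)\quad\text{for }1\leq i\leq c.$$
Since $iD-E$ is effective for $i\geq 1$, there is an inclusion of complexes $\pi^*K_\bullet(\x)\to C$. It represents the map $R/(\x)\to\Rpi\OO_E$.

Apply $\mathbf{R}\!\Hom_R(-,R)$ to this map. By Grothendieck duality we obtain the trace map
$$\Rpi\mathcal{H}om(C,\omega_Y)\longrightarrow\Hom_R(K_\bullet(\x),R).$$
By (\ref{floor}) and local vanishing, the terms of $\mathcal{H}om(C,\omega_Y)$ have no higher direct images. So the source is a subcomplex of $\Hom_R(K_\bullet(\x),R)$, and its term of degree $c$ is
$$H^0\big(Y,\omega_Y(E-cD)\big)=\adj\big((\x)^{c-\epsilon}\m^\delta\big).$$
The image of $\Ext^c_R(\Rpi\OO_E,R)$ in $\Ext^c_R(R/(\x),R)=R/(\x)$ is thus the image of this ideal. By Step 1, it contains the image of $\Ext^c_R(R/I,R)$, which is $((\x):I)/(\x)$. This proves (\ref{link in adjoint}).

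\textit{Step 3: conclusion.} Let $f\in I$ and $\gamma\in(\x):I$. By (\ref{link in adjoint}) we may assume that $\gamma\in\adj((\x)^{c-\epsilon}\m^\delta)$, an ideal that does not depend on the small number $\epsilon$. Write $w(\x)$ for the value of a divisorial valuation $w$ on the ideal $(\x)$. Letting $\epsilon$ tend to zero gives
$$w(\gamma)+A(w)\geq c\,w(\x)+\delta\,w(\m)\qquad\text{for all } w.$$
We claim that for every rational $0<\eta<1$ and every $w$,
\begin{equation}\label{strict}
w(f\gamma)+A(w)>c\,w(\x)+(1-\eta)\,w(I)+\delta\,w(\m).
\end{equation}
If $w(I)>0$, this follows from $w(f)\geq w(I)$. Suppose that $w(I)=0$, so that $w(\m)=0$. If also $w(\x)=0$, the claim is just $A(w)>0$. Otherwise $\x$ is part of a regular system of parameters at the center of $w$, and $A(w)\geq c\,w(\x)$ by (V1). Since $f\gamma\in(\x)$, we have $w(f\gamma)>0$, and (\ref{strict}) follows.

By (\ref{strict}), Skoda's theorem (\ref{skoda}), and the containment $(\x)\subseteq I$, we conclude that
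$$f\gamma\in\adj\big((\x)^cI^{1-\eta}\m^\delta\big)=(\x)\adj\big((\x)^{c-1}I^{1-\eta}\m^\delta\big)\subseteq(\x)\adj\big(I^{c-\eta}\m^\delta\big).$$
An element $h$ of the last adjoint ideal satisfies $v(h)+A(v)>cm-\eta m+\delta v(\m)$. The left side is an integer, so for small $\eta$ this implies (\ref{test}). Hence $f\gamma\in(\x)\fb$.
\end{proof}

\subsection{Chains of elementary biliaisons}

It is convenient to break double links into smaller steps, as in \cite{Hartshorne,KM}.

\begin{defn}
Let $J$ be a proper Cohen--Macaulay ideal of height $c$. An \textit{elementary biliaison} of $J$ is a pair $(\q,g)$, where $\q\subseteq J$ is generated by a regular sequence of length $c-1$ and $g\colon J/\q\to R/\q$ is an injective $R$-linear map. Its \textit{result} is the ideal $J'\supseteq\q$ with $J'/\q=g(J/\q)$. A \textit{chain} is a sequence of ideals $J_0,\ldots,J_r$ in which $J_0,\ldots,J_{r-1}$ are proper and each $J_{i+1}$ is the result of an elementary biliaison of $J_i$.
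\end{defn}

The $R/\q$-module $J'/\q\cong J/\q$ is faithful and maximal Cohen--Macaulay. So $J'$ is either the unit ideal or again Cohen--Macaulay of height $c$. A chain localizes to a chain, provided we stop at the first ideal that becomes the unit ideal.

\begin{lemma}\label{licci chain}
If $I$ is licci, there is a chain from $I$ to the unit ideal.
\end{lemma}

\begin{proof}
A complete intersection $(x_1,\ldots,x_c)$ is linked to itself by $x_1^2,x_2,\ldots,x_c$. So $I$ reaches a complete intersection in an even number of links. A complete intersection is principal modulo its first $c-1$ generators, and thus has an elementary biliaison with result $R$. It remains to treat a double link. Given regular sequences $\x,\x'$ of length $c$ in a Cohen--Macaulay ideal $J$ of height $c$, we must find a chain from $(\x):J$ that ends in $(\x'):J$ or in $R$.

Suppose first that $(\x)=(\q,x_c)$ and $(\x')=(\q,x_c')$. Evaluation at $x_c$ and at $x_c'$ identifies $\Hom_R(J/\q,R/\q)$ with $((\x):J)/\q$ and with $((\x'):J)/\q$. This gives an elementary biliaison.

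In general, choose $z_c\in J$ regular modulo both $(x_1,\ldots,x_{c-1})$ and $(x_1',\ldots,x'_{c-1})$, and replace $x_c$ and $x_c'$ by $z_c$. Repeat this in each of the other positions. We obtain a path from $\x$ to $\x'$ through regular sequences in $J$, which changes one element at a time.
\end{proof}

\begin{lemma}\label{lifting}
Let $\widetilde R$ be a regular local ring with $R=\widetilde R/(\mathbf z)$ for a regular sequence $\mathbf z$. Let $(\q,g)$ be an elementary biliaison of $J$ with result $J'$, and let $\widetilde J$ be a Cohen--Macaulay ideal of height $c$ with $\widetilde JR=J$. Let $\widetilde\q\subseteq\widetilde J$ be generated by lifts of $c-1$ generators of $\q$. Then $g$ lifts to a map $\widetilde g\colon\widetilde J/\widetilde\q\to\widetilde R/\widetilde\q$. Every such lift is an elementary biliaison, and its result $\widetilde{J'}$ satisfies $\widetilde{J'}R=J'$.
\end{lemma}

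\begin{proof}
Comparing heights, we see that $\widetilde\q$ is a complete intersection and that $\mathbf z$ is regular on $\widetilde R/\widetilde\q$ and on $\widetilde R/\widetilde J$. So $\widetilde J/\widetilde\q$ is a maximal Cohen--Macaulay module over the Gorenstein ring $\widetilde R/\widetilde\q$, and it reduces to $J/\q$ modulo $\mathbf z$. Its dual therefore reduces to the dual of $J/\q$ \cite[3.3.3]{BH}, which shows that $g$ lifts. Any lift is injective, because it is injective modulo $\mathbf z$ and $\mathbf z$ is regular on its target. The last assertion is clear.
\end{proof}

The ideals in a chain need not inherit the singularities of $I$. In the next proof we deform each step to a generic one, for which they do, and then specialize back.

\begin{thm}\label{persistence}
In Setting \ref{set val}, every chain $I=I_0,I_1,\ldots,I_r$ satisfies $v(I_r)\geq v(I)$. In particular, $I_r\neq R$.
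\end{thm}

\begin{proof}
We use induction on $r$, for all triples $(R,I,v)$ as in Setting \ref{set val} at once. The case $r=0$ is trivial. Let $r\geq1$, and let $(\q,g)$ be the first elementary biliaison, with $\q=(y_1,\ldots,y_{c-1})$.

\textit{Step 1: deforming the chain.} Write $I=(f_1,\ldots,f_n)$, set $y_c=0$, and let $a=(a_{ij})$ be a $c\times n$ matrix of indeterminates. Define
$$x_i=y_i+\sum_ja_{ij}f_j\quad\text{for }1\leq i\leq c,\qquad\quad\widetilde\q=(x_1,\ldots,x_{c-1}).$$
By Lemma \ref{lifting}, $g$ lifts to an elementary biliaison $(\widetilde\q,\widetilde g)$ of the extension of $I$ to $R[a]_{(\m,a)}$. Let $\iota$ denote the inclusion of this extension, modulo $\widetilde\q$, in the ring modulo $\widetilde\q$. Let $z$ be one more indeterminate, and set
$$\widetilde R=R[a,z]_{(\m,a,z)},\qquad g'=\widetilde g+z\iota.$$
Then $(\widetilde\q,g')$ is an elementary biliaison of $I\widetilde R$ that lifts $(\q,g)$. Call its result $\widetilde I_1$. Applying Lemma \ref{lifting} repeatedly, we extend it to a chain $\widetilde I_1,\ldots,\widetilde I_r$ with $\widetilde I_jR=I_j$.

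Let $R'=\widetilde R_{\m\widetilde R}=R(a,z)$, let $I_j'=\widetilde I_jR'$, and let $v'$ be the Gauss extension of $v$. By (V2), the triple $(R',IR',v')$ is as in Setting \ref{set val}, with valuation ideal $\fb R'$.

\textit{Step 2: $I_1'\subseteq\fb R'$.} After inverting any $f_j$, the ring $R[a]/(x_1,\ldots,x_c)$ is a polynomial ring over $R_{f_j}$ in $c(n-1)$ variables. Hence $\x=x_1,\ldots,x_c$ is a regular sequence in $IR'$, and $R'/(\x)$ is regular outside $V(IR')$.

Let $\gamma\in R'$ represent $g'(x_c)$. For every $f\in IR'$ we have
$$f\gamma\equiv x_c\,g'(f)\pmod{\widetilde\q R'}.$$
Thus $\gamma\in(\x):IR'$. By Proposition \ref{key}, we may write $f\gamma=\sum_ix_ih_i$ with $h_i\in\fb R'$. Since $x_c$ is regular modulo $\widetilde\q R'$, it follows that $h_c$ represents $g'(f)$. As also $\widetilde\q\subseteq\fb R'$, this proves the claim.

\textit{Step 3: $R'/I_1'$ satisfies the same condition, {\rm(DB)} or {\rm(Rat)}, as $R/I$.} Set $u=z^{-1}$ and $R''=R(a)[u]_{(\m,u)}$. The pair $(\widetilde\q,\iota+u\widetilde g)$ lifts the elementary biliaison $(\widetilde\q,\iota)$ of $IR(a)$, whose result is $IR(a)$ itself. Let $I''\subseteq R''$ be the result of the lifted pair. By Lemma \ref{lifting}, the ring $R''/I''$ is Cohen--Macaulay, $u$ is regular on it, and its quotient by $u$ is $R(a)/IR(a)$. Since the condition deforms, $R''/I''$ satisfies it. Now $R'$ is the localization of $R''$ at $\m R''$, and $\iota+u\widetilde g=ug'$. Hence $I''R'=I_1'$, and the condition passes to $R'/I_1'$.

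\textit{Step 4: induction and specialization.} By Step 2 we have $v'(I_1')\geq m$. Together with Step 3, this shows that $(R',I_1',v')$ is again as in Setting \ref{set val}. By the induction hypothesis, the chain $I_1',I_2',\ldots$ does not reach the unit ideal, and $v'(I_r')\geq v'(I_1')\geq m$. The ideal $\fb\widetilde R$ is $\m\widetilde R$-primary, so
$$\widetilde I_r\subseteq\fb R'\cap\widetilde R=\fb\widetilde R.$$
Setting $a=0$ and $z=0$ gives $I_r\subseteq\fb$.
\end{proof}

\begin{cor}\label{discrepancy}
Let $I$ be a licci ideal of height $c\geq2$, and let $v$ be a divisorial valuation with center $\p$.
\begin{enumerate}
\item[(a)] If $R/I$ satisfies {\rm(DB)}, then $A(v)\geq(c-1)v(I)+1$. Hence $\adj(I^{c-1})=R$.
\item[(b)] If $R/I$ satisfies {\rm(Rat)} and $\p\supsetneq I$, then $A(v)\geq(c-1)v(I)+2$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\p\supseteq I$. By Lemma \ref{licci chain} and localization, there is a chain from $I_\p$ to the unit ideal of $R_\p$. If either inequality failed, the triple $(R_\p,I_\p,v)$ would be as in Setting \ref{set val}. This contradicts Theorem \ref{persistence}.
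\end{proof}

\section{Rees algebras of licci ideals with mild singularities}\label{sec main}

We can now prove Theorem \ref{A}.

\begin{thm}\label{main DB}
Let $I$ be a licci ideal of height $c\geq2$ such that $R/I$ satisfies {\rm(DB)}. Then $I$ satisfies $G_\infty$ and is of linear type. The ring $\R(I)$ is normal and Cohen--Macaulay, the ring $\gr_I(R)$ is Gorenstein, and $\adj(I^j)=I^{j-c+1}$ for all $j\geq c-1$. In characteristic zero, $\R(I)$ has rational singularities.
\end{thm}

\begin{proof}
The ideal $I$ is strongly Cohen--Macaulay by Theorem \ref{known}, and $\adj(I^{c-1})=R$ by Corollary \ref{discrepancy}. So Corollary \ref{trivial adjoint} applies.
\end{proof}

\begin{thm}\label{main rational}
Let $I$ be a licci ideal of height $c\geq2$ such that $R/I$ satisfies {\rm(Rat)}. Then $\gr_I(R)$ is a Gorenstein domain and $I^{(j)}=I^j$ for all $j$. Moreover, $\mu(I_\p)\leq\hgt\p-1$ for every prime $\p\supsetneq I$.
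\end{thm}

\begin{proof}
The ideal $I$ is prime, and Theorem \ref{main DB} applies to it. Let $P$ be a minimal prime of $I\R(I)$. It defines a divisorial valuation $v$ with center $P\cap R$, and $A(v)=(c-1)v(I)+1$ by Corollary \ref{trivial adjoint}(c). Corollary \ref{discrepancy}(b) forces $P\cap R=I$.

Since $\gr_I(R)$ is Cohen--Macaulay, it follows that all of its associated primes contract to $I$. So $\gr_I(R)$ embeds in its localization at $I$, which is a polynomial ring over a field. Hence $\gr_I(R)$ is a domain. In particular each $I^j/I^{j+1}$ is torsion-free over $R/I$, and thus each $I^j$ is $I$-primary.

Finally, suppose that $\p\supseteq I$ and $\mu(I_\p)=\hgt\p$. As $I$ is of linear type, $\R(I_\p)/\p\R(I_\p)$ is a polynomial ring of dimension $\hgt\p$. So $\p\R(I_\p)$ is a prime of height one containing $I$. The first paragraph then gives $\p=I$.
\end{proof}

The licci property localizes, so Theorem \ref{main DB} also shows where the residual conditions can fail.

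\begin{cor}
Let $I$ be a licci ideal of height at least two. If $(R/I)_\p$ satisfies {\rm(DB)} for all primes $\p\supseteq I$ of height less than $s$, then $I$ satisfies $G_s$. Moreover, the support of the $R$-module $\J/\LL$ is contained in the locus where $R/I$ fails to satisfy {\rm(DB)}.
\end{cor}

The next special case contains \cite[Conjecture 1.1]{HPU}.

\begin{cor}\label{monomial}
Let $I$ be a licci squarefree monomial ideal in a polynomial ring in $d$ variables over any field. Then $\mu(I)\leq d$, the ideal $I$ is of linear type, and $\R(I)$ is normal and Cohen--Macaulay.
\end{cor}

\begin{proof}
We may assume that $\hgt I\geq2$ and that the field is algebraically closed. Since $I$ is homogeneous, it suffices to prove the assertions after localizing at the homogeneous maximal ideal. Stanley--Reisner rings are $F$-pure in every positive characteristic, and hence they are Du Bois in characteristic zero \cite{Schwede09}. So Theorem \ref{main DB} applies.
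\end{proof}

\section{Examples and Future Directions}\label{sec examples}

We close by testing the hypotheses of Theorems \ref{A} and \ref{B}. The rings below are polynomial rings over $\mathbb C$, localized at the origin.

\begin{ex}\label{ex sharp}
Let $I_0$ be the ideal of maximal minors of a general $5\times4$ matrix of linear forms in four variables. It is licci of height two and defines the cone over a smooth curve, so its quotient ring is a normal isolated singularity. However, $\mu(I_0)=5>4$. Thus normality cannot replace the Du Bois condition in Theorem \ref{A}.

Blowing up the origin and then the strict transform of the cone gives a log resolution of $I_0$. It shows that $\lct(I_0)=1$ and $\adj(I_0)=\m$. So Theorem \ref{B} gives $\J=\LL:\m$, in agreement with \cite{MU}.

Now adjoin $c-2$ new variables to the ring and to the ideal. The resulting ideal $I$ is licci of height $c$, and $\lct(I)=c-1$. It has $c+3$ generators in a ring of dimension $c+2$, so it is not of linear type. Yet $\adj(I^\lambda)=R$ for every $\lambda<c-1$. Hence the exponent $c-1$ in the adjoint ideal of Theorem \ref{B} cannot be lowered in any height.
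\end{ex}

\begin{ex}
The licci hypothesis is needed in Theorem \ref{A}. The ideal of the four coordinate axes in $\mathbb C^4$ is Cohen--Macaulay and defines a Du Bois ring. It has six generators, so it is not of linear type.

For part (b), it is not even enough that $I$ be strongly Cohen--Macaulay. Consider
$$I=(x_1x_2,\,x_2x_3,\,x_1x_3)+(y_1y_2,\,y_2y_3,\,y_1y_3).$$
This is a sum of two licci ideals in disjoint variables, so it is strongly Cohen--Macaulay, and $R/I$ is Du Bois. The product of the six variables is not in $I^3$, although its square is in $I^6$. So $\R(I)$ is not normal.
\end{ex}

\begin{ex}
The ideal $I=(x_1x_2,x_2x_3,x_1x_3)$ is licci and defines a Du Bois ring, but $x_1x_2x_3\in I^{(2)}\setminus I^2$. So part (c) of Theorem \ref{A} does not follow from the Du Bois condition alone.
\end{ex}

In positive characteristic our argument controls adjoint ideals, which may be larger than test ideals. It therefore does not settle the analogue of the last statement of Theorem \ref{A}(b).

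\begin{quest}
If $I$ is licci and $R/I$ is $F$-injective, is $\R(I)$ $F$-rational?
\end{quest}

Huneke, Polini and Ulrich also conjecture that an $\m$-primary licci ideal of height $c$ satisfies $\m^{\mu(I)-c}\nsubseteq I$ \cite[Conjecture 1.3]{HPU}. We do not prove this conjecture. It suggests that the failure of $G_\infty$ is bounded by the failure of the Du Bois condition, and one can ask for a statement of this kind about the defining ideal.

\begin{quest}
Let $I$ be licci, and let $\underline\omega\subseteq\omega_{R/I}$ be the image of the canonical module of the Du Bois complex, or the stable image of the trace of Frobenius. Does the annihilator of $\omega_{R/I}/\underline\omega$ annihilate $\J/\LL$? Theorem \ref{main DB} is the case $\underline\omega=\omega_{R/I}$.
\end{quest}

\end{document}
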